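\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\lm}{\varprojlim}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Sep}{\mathfrak{S}}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title[Continuity of homomorphisms without identities]
{Continuity of homomorphisms on pro-finite-dimensional algebras
without identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an inverse limit of finite-dimensional algebras over an
infinite field $k$. We assume no identities, no nilpotence and no finite
generation; we only exclude measurable cardinals.

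Every homomorphism from $A$ onto a finite-dimensional algebra $B$ is shown
to be continuous modulo the solvable radical of $B$. In particular, it is
continuous if $B$ is semisimple. For no $B$ can the radical be replaced by
a smaller ideal.

When $A$ has weight at most $\card(k)$, for instance when it is
topologically finitely generated, we also find a necessary and sufficient
condition for all its homomorphisms to finite-dimensional algebras to be
continuous. This gives a converse to the method of Serre and Bergman.

Over a finite field, in contrast, every finite algebra is a homomorphic
image of a topologically finitely generated pro-solvable algebra.
\end{abstract}
\maketitle

\section{Background: From Serre's theorem to Johnson's}\label{S.intro}

Finite generation can force an abstract homomorphism on an inverse limit to
be continuous. Serre proved this for homomorphisms from topologically
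finitely generated pro-$p$ groups to finite groups \cite[\S I.4.2]{Serre},
and Nikolov and Segal \cite{NS} extended it to profinite groups.
Bergman \cite[Theorem~11]{cont} carried Serre's theorem over to not
necessarily associative algebras. He showed that a homomorphism from $A$ to
a finite-dimensional algebra is continuous if $A$ is pro-nilpotent, is
topologically finitely generated, and lies in a {\em separative} variety,
such as that of associative, Lie or Jordan algebras. His proof, like
Serre's, finds in the kernel an open subspace of the form
\begin{equation}\label{d.sum}
u_1(A)+\dots+u_n(A),
\end{equation}
where the operators $u_i$ are built from multiplications by fixed elements.
The identities of the variety serve to produce these operators, and
\cite[Examples~16 and~17]{cont} show that neither the identities nor finite
generation can simply be omitted.

This leaves two problems. How much continuity survives when the hypotheses
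are dropped? And for exactly which algebras does all of it survive?

For direct products over an infinite field, Bergman and Nahlus
\cite{BN1,BN2} answered the first. Measurable cardinals apart, a
homomorphism from a direct product of algebras onto a finite-dimensional
algebra $B$ is continuous modulo the annihilator
$Z(B)=\{b\mid bB=Bb=\{0\}\}$. Bergman asked whether $Z(B)$ plays a similar
role for inverse limits \cite[Question~18]{cont}. It does not, and we shall
determine the ideal that does. Over an infinite field, again with
measurable cardinals excluded, Theorem~\ref{T.main} and
Example~\ref{E.rad} give the following.
\begin{equation}\begin{minipage}[c]{25pc}\label{d.answer}
{\em Let $T$ be an ideal of a finite-dimensional algebra $B$. All
homomorphisms from pro-finite-dimensional algebras onto $B$ are continuous
modulo $T$ if and only if $T$ contains the solvable radical of $B$.}
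\end{minipage}\end{equation}
The model for this is Johnson's theorem that a homomorphism from a Banach
algebra onto a semisimple Banach algebra is continuous \cite{Johnson}, and
its nonassociative version due to Rodr\'{\i}guez Palacios \cite{RP}. Our
proof borrows a different idea from analysis. In their work on Michael's
problem, Dixon and Esterle \cite{DE} use a discontinuous character to
produce a point in the inverse limit of any sequence of entire maps. We
find that in our setting entire maps can be replaced by {\em arbitrary}
functions $k\to k$, for which the inverse limit may well be empty.

We solve the second problem for all topologically finitely generated
pro-finite-dimensional algebras over infinite fields, and for some larger
ones, with the same proviso on cardinals (Theorem~\ref{T.criterion}).
All homomorphisms to finite-dimensional algebras turn out to be continuous
only when this is witnessed by finite sums like~(\ref{d.sum}). Besides
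Theorem~\ref{T.main}, the proof needs a fact about bilinear maps
(Theorem~\ref{T.span}): if the span of the values is closed, then it is a
finite sum of images of linear maps obtained by fixing one argument. Such
decompositions have been established for particular classes of groups and
algebras under the name of {\em strong ellipticity}; see \cite{BM}.

For associative algebras, these problems were studied in dual form, as
questions on coreflexive coalgebras, by Radford \cite{Radford} and by
Heyneman and Radford \cite{HR}; see also \cite[\S2]{Iovanov}. That work
rests on associative structure theory, which is not available to us.
Theorem~\ref{T.span} has a consequence in that setting too, concerning a
question of Taft and Radford (Corollary~\ref{C.Taft}).

\section{Review of pro-finite-dimensional algebras, and separating
ideals}\label{S.review}

All algebras are over a field $k$, and need not be associative or unital.
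Finite-dimensional spaces are given the discrete topology. For subspaces
$C,C'$ of an algebra, $CC'$ is the span of the products $cc'$; no closure
is taken.

We use the following standard facts on linearly compact vector spaces
(see \cite[\S2]{cont} and the references given there). Such a space $X$ is
isomorphic to a product $k^\kappa$. Its continuous dual $X^\vee$ has
dimension $\kappa$, which we call the {\em weight} of $X$, and $X$ is the
full dual $(X^\vee)^*$. Images of continuous linear maps between such
spaces are closed, as are finite sums of closed subspaces. A subspace is
open if and only if it is closed and of finite codimension, and also if and
only if every linear functional that vanishes on it is continuous. Every
finite-dimensional subspace is the image of a continuous projection.

A {\em pro-finite-dimensional} algebra $A$ is an inverse limit of
finite-dimensional algebras. It is linearly compact, and $A=\lm A/I$, where
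$I$ ranges over its open ideals. If $k$ is infinite and $A$ is
topologically finitely generated, then $A$ has weight at most $\card(k)$.
Indeed, an open ideal $I$ is determined by a multiplication table for $A/I$
and the images of the generators.

We write $l_a$ and $r_a$ for left and right multiplication by $a$, and
$M(A)$ for the {\em unital} associative algebra of operators on $A$ that
these maps generate. The ideals of $A$ are its $M(A)$-submodules. A
surjective homomorphism $f:A\to B$ induces a surjective homomorphism
$M(A)\to M(B)$, $\tau\mapsto\bar\tau$, with $f\tau=\bar\tau f$.

\begin{definition}\label{D.rad}
An ideal $T$ of a finite-dimensional algebra $B$ is {\em $B$-solvable} if
there is a chain of ideals of $B$,
\begin{equation}\label{d.chain}
T=T_0\supseteq T_1\supseteq\dots\supseteq T_n=\{0\},
\qquad\text{with }\ T_i^2\subseteq T_{i+1}.
\end{equation}
A sum of two such ideals is again one, so there is a largest, the
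{\em solvable radical} $\rad(B)$. We call $B$ {\em semisimple} if
$\rad(B)=\{0\}$; that is, if $B$ has no nonzero ideal with square zero.
\end{definition}

For associative and Lie algebras these are the usual notions. Every simple
algebra with nonzero multiplication is semisimple.

Let $f$ be a homomorphism from a pro-finite-dimensional algebra $A$ onto a
finite-dimensional algebra $B$. As in the theory of Banach algebras, we
measure its discontinuity by the {\em separating ideal}
\begin{equation}\label{d.sep}
\Sep(f)\ =\ \textstyle\bigcap_I f(I)\qquad(I\text{ an open ideal of }A).
\end{equation}
Since $B$ is finite-dimensional, $\Sep(f)=f(I)$ for all sufficiently small
$I$. So for a subspace $T$ of $B$, the composite $A\to B\to B/T$ is
continuous if and only if $\Sep(f)\subseteq T$.

Call a cardinal {\em nonmeasurable} if every countably complete ultrafilter
on it is principal. This says that it is smaller than every uncountable
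measurable cardinal, and is no restriction if there are none. The
hypothesis enters only through the next lemma, whose proof is a classical
ultrafilter argument (cf.\ \cite{BN2}).

\begin{lemma}\label{L.seq}
If $A$ has nonmeasurable weight, then for every $b\in\Sep(f)$ there is a
sequence $e_n\to0$ in $A$ with $f(e_n)=b$ for all $n$.
\end{lemma}

\begin{proof}
The elements $b\in B$ admitting such a sequence form a subspace $T$. We
must show that the composite $g:A\to B\to B/T$ is continuous. First,
\begin{equation}\label{d.seqcont}
\text{if $a_n\to0$, then $g(a_n)=0$ for all large $n$.}
\end{equation}
For the spans of the sets $\{f(a_n)\mid n\geq m\}$ decrease with $m$, so
they are eventually equal to one subspace $T'$. For each $m$, an element of
$T'$ is the image of a linear combination $e_m$ of the $a_n$ with
$n\geq m$. These $e_m$ tend to $0$, so $T'\subseteq T$.

Identify $A$ with $k^\kappa$ as a topological vector space, and call
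$Y\subseteq\kappa$ {\em null} if $g(k^Y)=\{0\}$. Subsets and finite unions
of null sets are null. So is the union $Y$ of an increasing sequence of
null sets $Y_n$: for $a\in k^Y$, the elements $a-a|_{Y_n}$ tend to $0$ and
have the same image as $a$ under $g$.

By~(\ref{d.seqcont}) there is no infinite family of disjoint non-null sets.
Hence the Boolean algebra of subsets of $\kappa$ modulo null sets is
finite. On a set representing an atom, the non-null subsets form a
countably complete ultrafilter, which must be principal. So the complement
of some finite set is null, and $g$ is continuous.
\end{proof}

\section{Arbitrary functions of an operator}\label{S.calculus}

It may help to see the argument first for a homomorphism $f:A\to k$.
If $f$ is discontinuous, Lemma~\ref{L.seq} gives $e_n\to0$ with
$f(e_n)=1$. For any polynomial $\varphi$, the equations
\begin{equation}\label{d.preview}
a_n\ =\ \varphi(l_{a_{n+1}})(e_n)\qquad(n=0,1,2,\dots)
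\end{equation}
can be solved in $A$, because in each $A/I$ almost all the right-hand sides
vanish. Applying $f$, we get scalars $\lambda_n$ with
$\lambda_n=\varphi(\lambda_{n+1})$. Over an algebraically closed field
there is nothing contradictory in this. But we shall see that both steps
make sense for every function $\varphi:k\to k$, and among such functions
there are some for which no such scalars exist.

\begin{lemma}\label{L.phi}
If $k$ is infinite, there is a function $\varphi:k\to k$ such that no
sequence $\lambda_0,\lambda_1,\ldots\in k$ satisfies
$\lambda_n=\varphi(\lambda_{n+1})$ for all $n$.
\end{lemma}

\begin{proof}
Take a surjection $h:k\to\mathbb N$, and choose $\varphi$ so that
$h(\varphi(\lambda))=h(\lambda)+1$ for all $\lambda$. A sequence as above
would have $h(\lambda_0)\geq n$ for all $n$.
\end{proof}

Let $\mathcal P$ be the set of monic irreducible polynomials in $k[s]$, and
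$\gamma:\mathcal P\to k$ any function. If $\tau$ is an operator on a
finite-dimensional space, let $\gamma(\tau)$ be the operator that acts on
the $p$-primary component of $\tau$ as the scalar $\gamma(p)$, for each
$p\in\mathcal P$. If $A$ is pro-finite-dimensional and $\tau\in M(A)$, the
operators so defined on the spaces $A/I$ are compatible, and give an
operator $\gamma(\tau)$ on $A$. Although this is defined by a limit, even
discontinuous homomorphisms respect it.

\begin{lemma}\label{L.calculus}
Let $f$ be any homomorphism from $A$ onto a finite-dimensional algebra $B$,
and let $\tau\in M(A)$. Then $f\,\gamma(\tau)=\gamma(\bar\tau)\,f$.
\end{lemma}

\begin{proof}
Let $R$ be the inverse limit of the rings $k[s]/(g)$, $g\neq0$. Thus
$R=\prod_{p\in\mathcal P}R_p$, where $R_p$ is the $p$-adic completion of
$k[s]$, and we may regard $\gamma$ as the element $(\gamma(p))_p$ of $R$.
Letting $s$ act as $\tau$ makes each $A/I$, and hence $A$, an $R$-module,
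on which $\gamma$ acts as $\gamma(\tau)$. Likewise $\bar\tau$ makes $B$ an
$R$-module.

Take $g\neq0$ with $g(\bar\tau)=0$. Since $g$ is a unit in almost all
$R_p$, we have $R/gR=k[s]/(g)$. So $\gamma=h+gv$ with $h\in k[s]$ and
$v\in R$. For $a\in A$,
\[
f(\gamma(\tau)a)\ =\ h(\bar\tau)f(a)+g(\bar\tau)f(va)
\ =\ h(\bar\tau)f(a)\ =\ \gamma(\bar\tau)f(a).\qedhere
\]
\end{proof}

\begin{lemma}\label{L.solve}
Let $u,v\in M(A)$, and let $e_n\to0$ in $A$. Then there are
$a_0,a_1,\ldots\in A$ such that
\begin{equation}\label{d.system}
a_n\ =\ \gamma\bigl(u\,l_{v(a_{n+1})}\bigr)(e_n)\qquad(n\geq0).
\end{equation}
\end{lemma}

\begin{proof}
The equations make sense in each $A/I$, where $e_n$ vanishes for all $n$
beyond some $n_I$. There they say that $a_n=0$ for $n>n_I$, and they then
determine $a_{n_I},\dots,a_0$ in turn. So they have a unique solution in
each $A/I$. By uniqueness these solutions are compatible, and define a
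solution in $A$.
\end{proof}

\section{The main theorem}\label{S.main}

To pass from the target $k$ to a general $B$, we imitate the multiplication
of scalars on a line inside a minimal ideal. That is the purpose of the
operators $u$ and $v$ in~(\ref{d.system}).

\begin{theorem}\label{T.main}
Let $k$ be an infinite field, $A$ a pro-finite-dimensional $k$-algebra of
nonmeasurable weight, and $f$ a homomorphism from $A$ onto a
finite-dimensional algebra $B$. Then
\vspace{.2em}

\textup{(i)}~ The ideal $\Sep(f)$ is $B$-solvable. Equivalently,
\vspace{.2em}

\textup{(ii)}~ The composite $A\to B\to B/\rad(B)$ is continuous.
In particular,
\vspace{.2em}

\textup{(iii)}~ If $B$ is semisimple, then $f$ is continuous.
\end{theorem}

\begin{proof}
Suppose (i) fails. Then in a maximal chain of ideals of $B$ from $\Sep(f)$
down to $\{0\}$, some factor $T/T'$ has nonzero square. Replacing $B$ by
$B/T'$, we may assume that
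\begin{equation}\label{d.T}
T\text{ is a minimal ideal of }B,\qquad T^2\neq\{0\},\qquad
T\subseteq\Sep(f).
\end{equation}

Choose $x,t\in T$ with $xt\neq0$. Since $T$ is a simple $M(B)$-module,
there is $v\in M(A)$ with $\bar v(t)=x$. Let $\Delta$ be the
finite-dimensional division algebra $\mathrm{End}_{M(B)}(T)$. By the
density theorem, every $\Delta$-linear endomorphism of $T$ is induced by an
element of $M(B)$. So there is $u\in M(A)$ with
\[
\bar u(T)\subseteq\Delta t,\qquad \bar u(xt)=t.
\]

For $y\in B$, put $\theta_y=\bar u\,l_{\bar v(y)}\in M(B)$. As $T$ is an
ideal, $\bar v(y)\,t$ lies in $T$, so $\theta_y(t)=\delta_y t$ for a unique
$\delta_y\in\Delta$. The minimal polynomial $p_y$ of $\delta_y$ over $k$ is
irreducible. Because $\theta_y$ commutes with $\Delta$ on $T$, we have
$p_y(\theta_y)(t)=p_y(\delta_y)\,t=0$. Thus $t$ lies in the $p_y$-primary
component of $\theta_y$, and for every $\gamma:\mathcal P\to k$,
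\begin{equation}\label{d.line}
\gamma(\theta_y)(t)\ =\ \gamma(p_y)\,t\ \in\ kt\qquad(y\in B).
\end{equation}
Moreover, for $\lambda\in k$ we have
$\theta_{\lambda t}(t)=\lambda\,\bar u(xt)=\lambda t$, so
\begin{equation}\label{d.eigen}
p_{\lambda t}\ =\ s-\lambda.
\end{equation}

Now take $\varphi$ as in Lemma~\ref{L.phi}, and any $\gamma$ with
$\gamma(s-\lambda)=\varphi(\lambda)$ for all $\lambda\in k$. By
Lemma~\ref{L.seq} there are $e_n\to0$ with $f(e_n)=t$. Let $(a_n)$
solve~(\ref{d.system}), and put $y_n=f(a_n)$. Lemma~\ref{L.calculus} gives
\[
y_n\ =\ \gamma(\theta_{y_{n+1}})(t)\qquad(n\geq0).
\]
By~(\ref{d.line}), every $y_n$ has the form $\lambda_n t$ with
$\lambda_n\in k$. By~(\ref{d.line}) and~(\ref{d.eigen}) it follows that
$\lambda_n=\varphi(\lambda_{n+1})$ for all $n$, contrary to the choice of
$\varphi$.

This proves (i). Statements (ii) and (iii) follow from the remark
after~(\ref{d.sep}).
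\end{proof}

{\em Remark:} Some restriction on the weight is necessary. If
$\kappa>\card(k)$ is measurable, a nonprincipal $\kappa$-complete
ultrafilter on $\kappa$ gives a discontinuous homomorphism $k^\kappa\to k$.

Recall that an algebra $C$ is {\em solvable} if the series $C^{(0)}=C$,
$C^{(n+1)}=C^{(n)}C^{(n)}$ reaches $\{0\}$. Bergman \cite{pro-np} proved
part~(ii) of the next result for Lie algebras of characteristic~$0$.

\begin{corollary}\label{C.images}
Let $k$ and $A$ be as in Theorem~\ref{T.main}.
\vspace{.2em}

\textup{(i)}~ Every homomorphism from $A$ onto a pro-finite-dimensional
algebra whose quotients by open ideals are semisimple is continuous.
\vspace{.2em}

\textup{(ii)}~ If $A/I$ is solvable for every open ideal $I$, then every
finite-dimensional homomorphic image $B$ of $A$ is solvable.
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{T.main}(iii) to the composite with each of the
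quotient maps. In (ii), $B/\rad(B)$ is an image of some $A/I$, hence is
solvable, and $\rad(B)$ is solvable by~(\ref{d.chain}).
\end{proof}

\section{Bilinear maps whose values span a closed subspace}\label{S.span}

Theorem~\ref{T.main} confines discontinuity to ideals with square zero.
There the issue is whether certain spans of products are closed, and this
section shows that they can be closed for only one reason.

Let $U$ and $V$ be vector spaces, and regard $w\in U\otimes V$ as a
bilinear form on $U^*\times V^*$. For
$\xi=(x_1,y_1,\dots,x_N,y_N)\in(U^*\times V^*)^N$, put
\begin{equation}\label{d.qD}
q_w(\xi)=\sum_{i=1}^N w(x_i,y_i),\qquad
D_\xi(w)=\bigl(w(x_i,-),\,w(-,y_i)\bigr)_{i}\in(V\oplus U)^N.
\end{equation}
Thus $D_\xi(w)$ is the differential of $q_w$ at $\xi$; it is linear in $w$
and in $\xi$. The next lemma is a form of Sard's theorem that holds in
every characteristic. Its proof is the familiar dimension count for
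conormal varieties.

\begin{lemma}\label{L.Sard}
Let $U$ and $V$ be finite-dimensional over an algebraically closed field,
let $P$ be a subspace of $U\otimes V$, and define
$\Phi:(U^*\times V^*)^N\to P^*$ by $\Phi(\xi)(w)=q_w(\xi)$. Then for
every $j$, the Zariski closure of
\[
\{\,\Phi(\xi)\mid\dim(P\cap\ker D_\xi)\geq j\,\}
\]
is empty or has dimension at most $\dim P-j$.
\end{lemma}

\begin{proof}
Partition $P$ into finitely many smooth irreducible locally closed
subvarieties $S$, on each of which the rank is constant. For each $S$, the
pairs $(w,z)\in S\times P^*$ such that $z$ vanishes on the tangent space
$T_wS$ form a variety of dimension $\dim P$. Let $\mathcal C$ be the union
of these varieties.

Let $w\in S$ have rank $r$, and let $w'\in T_wS$. Then the minors of size
$r+1$ of $w+\epsilon w'$ vanish, where $\epsilon^2=0$. In bases in which
$w$ is an $r\times r$ identity matrix bordered by zeros, this says that the
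lower right block of $w'$ is zero. In other words, $w'(x,y)=0$ whenever
$w(x,-)=0$ and $w(-,y)=0$. So if $D_\xi(w)=0$, then $\Phi(\xi)$ vanishes on
$T_wS$.

Hence the fiber of $\mathcal C\to P^*$ over $\Phi(\xi)$ contains
$P\cap\ker D_\xi$. Since $\dim\mathcal C=\dim P$, the points with fiber of
dimension $\geq j$ lie in a closed set of dimension $\leq\dim P-j$.
\end{proof}

\begin{theorem}\label{T.span}
Let $k$ be infinite, and let $\mu:X\times Y\to Z$ be a continuous bilinear
map of linearly compact spaces, where $Z$ has weight at most $\card(k)$.
Suppose that the span $\Sigma$ of the values of $\mu$ has finite
codimension in its closure. Then there are finitely many $x_i\in X$ and
$y_i\in Y$ such that $\Sigma$ equals
\begin{equation}\label{d.elem}
\textstyle\sum_i\ \bigl(\mu(x_i,Y)+\mu(X,y_i)\bigr).
\end{equation}
In particular, $\Sigma$ is closed.
\end{theorem}

\begin{proof}
We may assume $\Sigma$ dense in $Z$. Every subspace~(\ref{d.elem}) is
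closed and lies in $\Sigma$. It is enough to find one of finite codimension
in $Z$, since finitely many further terms will then give all of $\Sigma$.
Write $Z=\Sigma\oplus C$, and replace $\mu$ by the map
$((x,\lambda),(y,c))\mapsto\mu(x,y)+\lambda c$ on
$(X\oplus k)\times(Y\oplus C)$. Modulo the finite-dimensional space $C$,
this does not change the subspaces~(\ref{d.elem}). So we may assume
$\Sigma=Z$.

A continuous bilinear form on $X\times Y$ lies in $X^\vee\otimes Y^\vee$.
So composition with $\mu$ embeds $W=Z^\vee$ in $U\otimes V$, for some
subspaces $U\subseteq X^\vee$ and $V\subseteq Y^\vee$ of dimension at most
$\card(k)$. Passing to quotients, we may take $X=U^*$ and $Y=V^*$. The
annihilator of~(\ref{d.elem}) in $W$ is $W\cap\ker D_\xi$, where
$\xi=(x_i,y_i)_i$. Our task is to make this finite-dimensional.

Fix bases of $U$ and $V$. For each $N$ they give coordinates on
$(X\times Y)^N$, and $q_w(\xi)$ and $D_\xi(w)$ involve only finitely many
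coordinates of $\xi$. When discussing finitely many $w$, we shall work in a
finite-dimensional affine space over the algebraic closure $\bar k$,
belonging to finite parts of these bases large enough to express those $w$.
Let $(w_\alpha)_{\alpha<\kappa}$ be a basis of $W$, indexed by a cardinal
$\kappa\leq\card(k)$.
\vspace{.4em}

{\em Step 1: Choice of an element of $Z$.}
We choose $t_\alpha\in k$ recursively so that
\begin{equation}\begin{minipage}[c]{25pc}\label{d.ci}
for every positive integer $N$ and every finite set $S$ of indices
$\alpha\geq N$, all irreducible components of the variety of points
$\xi=(x_i,y_i)_{i\leq N}$ satisfying $q_{w_\alpha}(\xi)=t_\alpha$
$(\alpha\in S)$ have codimension $\card(S)$.
\end{minipage}\end{equation}
At stage $\alpha$, consider all $N\leq\alpha$, all finite sets $S$ of
indices in $[N,\alpha)$, and all components of the corresponding varieties.
Whenever $q_{w_\alpha}$ is constant on such a component, we require
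$t_\alpha$ to differ from that constant. This excludes finitely many values
if $\alpha$ is finite, and at most $\card(\alpha)<\card(k)$ values
otherwise. So a choice is possible, and~(\ref{d.ci}) follows from the
principal ideal theorem.

Let $z\in Z=W^*$ be given by $z(w_\alpha)=t_\alpha$. Since $\Sigma=Z$, we
can write $z=\sum_{i=1}^N\mu(x_i^0,y_i^0)$. Fix this $N$, identify
$(X\times Y)^N$ with $k^\Omega$, where $\card(\Omega)\leq\card(k)$, and put
$\xi^0=(x_i^0,y_i^0)_i$. Let $W'$ be the span of the $w_\alpha$ with
$\alpha\geq N$, and let $W^0=W'\cap\ker D_{\xi^0}$. It will suffice to find
$\xi,\xi'\in k^\Omega$ such that
\begin{equation}\label{d.goal}
W^0\cap\ker D_\xi\cap\ker D_{\xi'}\ =\ \{0\}.
\end{equation}
For $W'$ has finite codimension in $W$, so the $3N$ pairs that make up
$\xi^0$, $\xi$ and $\xi'$ will then do what we want.
\vspace{.4em}

{\em Step 2: Points with few special coordinates.}
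Let $K$ be the field of rational functions over $k$ in indeterminates
$s_\omega,s'_\omega$ $(\omega\in\Omega)$, and let a subscript $K$ denote
extension of scalars. Let $\xi\in K^\Omega$ be obtained from $(s_\omega)$
by specializing some of the coordinates to elements of $k$. We claim that
\begin{equation}\label{d.c}
\text{if only $c<\infty$ coordinates are specialized, then }
\dim_K(W^0_K\cap\ker D_\xi)\leq c.
\end{equation}

It is enough to bound the common kernel of $D_{\xi^0}$ and $D_\xi$ on
$P_K$, where $P$ is spanned by finitely many $w_\alpha$ with
$\alpha\geq N$. Work in an affine space $\mathbb A$ over $\bar k$ as above,
with $\Phi$ as in Lemma~\ref{L.Sard}. Let $H\subseteq\mathbb A$ be the
linear subspace on which the specialized coordinates vanish, and $\pi$ the
point whose specialized coordinates are those of $\xi$ and whose other
coordinates are $0$. The affine subspace
\[
\Lambda\ =\ \xi^0+\bar k\,\pi+H
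\]
has codimension at most $c$. By~(\ref{d.ci}), the fiber of $\Phi|_\Lambda$
through $\xi^0$ has dimension at most $\dim\mathbb A-\dim P$. So by the
theorem on dimensions of fibers, $\Phi(\Lambda)$ has dimension at least
$\dim P-c$. By Lemma~\ref{L.Sard}, there is therefore $\zeta\in\Lambda$
such that the kernel of $D_\zeta$ on $P_{\bar k}$ has dimension at most
$c$.

This condition on $\zeta$ is open, so we may take
$\zeta=\xi^0+\lambda(\pi+\eta)$ with $\lambda\neq0$ and $\eta\in H$. The
common kernel of $D_{\xi^0}$ and $D_{\pi+\eta}$ lies in that of $D_\zeta$.
Since $\pi+\eta$ is a specialization of $\xi$, and ranks cannot increase
under specialization, (\ref{d.c}) follows.

We deduce that
\begin{equation}\begin{minipage}[c]{25pc}\label{d.small}
if fewer than $\card(k)$ coordinates are specialized, then
$W^0_K\cap\ker D_\xi$ lies in $(W_1)_K$ for some subspace
$W_1\subseteq W^0$ of dimension less than $\card(k)$.
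\end{minipage}\end{equation}
Indeed, for each finite set $F$ of specialized coordinates, let $\xi_F$ be
the point in which only these are specialized. By~(\ref{d.c}),
$W^0_K\cap\ker D_{\xi_F}$ lies in $(P_F)_K$ for a finite-dimensional
$P_F\subseteq W^0$. For any $w\in W_K$ we have $D_\xi(w)=D_{\xi_F}(w)$ for
some $F$, so we can take $W_1=\sum_F P_F$. The same holds with
$(s'_\omega)$ in place of $(s_\omega)$.
\vspace{.4em}

{\em Step 3: Specialization.}
Start with $\xi=(s_\omega)$ and $\xi'=(s'_\omega)$. By~(\ref{d.c}) with
$c=0$, condition~(\ref{d.goal}) holds over $K$. Well-order all the
indeterminates so that each has fewer than $\card(k)$ predecessors. We
shall specialize them in turn, preserving that condition. It persists at
limit stages, since $D_\xi(w)$ and $D_{\xi'}(w)$ depend on only finitely
many coordinates of $\xi$ and $\xi'$.

Suppose that the next indeterminate is $s_\omega$; the case of $s'_\omega$
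is symmetric. Apply~(\ref{d.small}) to $\xi'$, which will not change at
this step, and fix a basis of the resulting space $W_1$. On the span of
each finite subset of this basis, the map $(D_\xi,D_{\xi'})$ is injective
over $K$. So one of its maximal minors is a nonzero polynomial, and this
remains nonzero for all but finitely many values of $s_\omega$. Altogether,
fewer than $\card(k)$ values are excluded. If we give $s_\omega$ any other
value, the new common kernel on $W^0_K$ lies in $(W_1)_K$ and meets it
trivially, so it is zero.

At the end, $\xi$ and $\xi'$ lie in $k^\Omega$ and satisfy~(\ref{d.goal}).
\end{proof}

\section{Algebras on which all homomorphisms are
continuous}\label{S.criterion}

\begin{definition}\label{D.test}
A pro-finite-dimensional algebra $A$ is {\em strongly complete} if every
homomorphism from $A$ to a finite-dimensional algebra is continuous.

A {\em test pair} $(I,J)$ consists of an open ideal $I$ of $A$ and a
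two-sided ideal $J$ of finite codimension in $M(A)$ that contains $l_a$ and
$r_a$ for all $a\in I$. We write $J(I)$ for the span of the elements
$u(a)$ with $u\in J$ and $a\in I$.
\end{definition}

\begin{theorem}\label{T.criterion}
Let $k$ be infinite, and let $A$ be a pro-finite-dimensional $k$-algebra
whose weight is nonmeasurable and at most $\card(k)$. Then the following
are equivalent.
\vspace{.2em}

\textup{(i)}~ $A$ is strongly complete.
\vspace{.2em}

\textup{(ii)}~ For every test pair $(I,J)$, the subspace $J(I)$ has finite
codimension in $A$.
\vspace{.2em}

\textup{(iii)}~ For every test pair $(I,J)$, there are
$u_1,\dots,u_n\in J$ such that $u_1(I)+\dots+u_n(I)$ is open.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): This part uses no hypothesis on the weight. Let $g$
be a linear functional on $I$ vanishing on $J(I)$. The set of $a\in I$ such
that $g(u(a))=0$ for all $u\in M(A)$ is an ideal of $A$ contained in
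$\ker g$. It has finite codimension, since only finitely many $u$, spanning
$M(A)$ modulo $J$, need be considered. So it is open, and $g$ is
continuous. As this holds for all such $g$, the subspace $J(I)$ is open.

(ii)$\Rightarrow$(iii): If $J=M(A)$, take $u_1=1$. Otherwise choose a
linear complement $C$ to $J$ in $M(A)$ with $1\in C$. Let $c_1,\dots,c_m$
be a basis of $C$, and $\rho:M(A)\to J$ the projection with kernel $C$.
Put $X=A^{2m}$, and define a linear map $\theta:X\to J$ by
\[
\theta\bigl((a_j,a'_j)_{j\leq m}\bigr)\ =\
\textstyle\sum_j\rho\bigl(c_j\,l_{a_j}+c_j\,r_{a'_j}\bigr).
\]
As in Schreier's method for subgroups, $\theta(X)$ generates $J$ as a right
ideal. Indeed, $C+\theta(X)M(A)$ contains $1$ and is closed under right
multiplication by all $l_a$ and $r_a$, so it is all of $M(A)$; and
$\theta(X)M(A)\subseteq J$. Hence $J(I)$ is the span of the values of
\[
\mu:X\times I\to I,\qquad\mu(x,b)=\theta(x)(b).
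\]
This map is continuous, because $\theta(x)$ differs from
$\sum_j(c_jl_{a_j}+c_jr_{a'_j})$ by an element of $C$ that depends only on
$x$ modulo $X_0=I^{2m}$.

By Theorem~\ref{T.span}, $J(I)$ is a finite sum of subspaces $\theta(x)(I)$
and $\mu(X,b)$, with $x\in X$ and $b\in I$. The first kind have the
required form. One of the second kind contains, with finite codimension,
the subspace
\[
\mu(X_0,b)\ =\ \textstyle\sum_j\bigl(c_j\,r_b(I)+c_j\,l_b(I)\bigr),
\]
and $c_jr_b,\,c_jl_b\in J$. So some sum $u_1(I)+\dots+u_n(I)$ with
$u_i\in J$ has finite codimension. Being closed, it is open.

(iii)$\Rightarrow$(i): Suppose that $f$ is a discontinuous homomorphism
from $A$ onto a finite-dimensional algebra $B$. By Theorem~\ref{T.main},
the nonzero ideal $\Sep(f)$ is $B$-solvable. After dividing $B$ by a
suitable term of a chain~(\ref{d.chain}), we may assume that $T=\Sep(f)$ is
nonzero and $T^2=\{0\}$. Take an open ideal $I$ with $f(I)=T$, and let $J$
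be the kernel of the action of $M(A)$ on $T$. Since $T^2=\{0\}$, the pair
$(I,J)$ is a test pair, and $f(J(I))=\{0\}$. By (iii), $\ker f$ is open,
a contradiction.
\end{proof}

In Bergman's original setting, one condition replaces all the test pairs.

\begin{corollary}\label{C.pronil}
Let $k$ be infinite, and let $A$ be any inverse limit of finite-dimensional
nilpotent $k$-algebras. Then the following are equivalent.
\vspace{.2em}

\textup{(i)}~ $A$ is strongly complete.
\vspace{.2em}

\textup{(ii)}~ $A/A^2$ is finite-dimensional.
\vspace{.2em}

\textup{(iii)}~ For some $a_1,\dots,a_N\in A$, the subspace
$\sum_i(a_iA+Aa_i)$ has finite codimension.
\end{corollary}

\begin{proof}
A linear functional vanishing on $A^2$ is a homomorphism to the
one-dimensional algebra with zero multiplication, so (i) implies (ii).

Assume (ii). A finite set that spans $A$ modulo $A^2$ generates every
nilpotent quotient of $A$, so $A$ is topologically finitely generated.
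Theorem~\ref{T.span}, applied to the multiplication of $A$, gives (iii).

Given (iii), we argue as in \cite{cont}. Let $\mathcal L$ be the finite set
of operators $l_{a_i}$ and $r_{a_i}$. By induction on $n$, the sum of the
subspaces $u_1\cdots u_n(A)$ with $u_1,\dots,u_n\in\mathcal L$ has finite
codimension, and so is open. Every finite-dimensional homomorphic image of
a pro-nilpotent algebra is nilpotent \cite[Theorem~10(iii)]{pro-np}. So for
large $n$, this sum lies in the kernel of any given homomorphism to a
finite-dimensional algebra.
\end{proof}

This also tells us in which varieties $\V$ over an infinite field the
analog of Serre's theorem holds. Let $F_r$ be the pro-nilpotent completion
of the free algebra of rank $r$ in $\V$. Every topologically finitely
generated pro-nilpotent algebra in $\V$ is a continuous image of some
$F_r$, and condition (iii) passes to images. So all these algebras are
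strongly complete if and only if every $F_r$ satisfies (iii). Separativity
is a way of obtaining (iii) with monomials for the $a_i$.

We end this section with an associative application. A coassociative
counital coalgebra $C$ is {\em coreflexive} if and only if its dual algebra
$C^*$ is strongly complete. Taft and Radford asked whether tensor products
of coreflexive coalgebras are coreflexive. See \cite{DIN}, where this is
proved for certain subcoalgebras of path coalgebras.

\begin{corollary}\label{C.Taft}
Let $C$ and $D$ be coreflexive coalgebras over an infinite field $k$, with
$\dim C\leq\card(k)$. Then $C\otimes D$ is coreflexive.
\end{corollary}

\begin{proof}
Put $A=C^*$, $A'=D^*$ and $R=(C\otimes D)^*$, so that $A$ and $A'$ are
commuting subalgebras of $R$. Let $H$ be an ideal of finite codimension in
$R$. Then $I=H\cap A$ and $I'=H\cap A'$ are open in $A$ and $A'$.

By associativity, the ideal $J$ of $M(A)$ generated by the $l_a$ and $r_a$
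with $a\in I$ has finite codimension, and $J(I)=I^2$. So $I^2$ is open, by
the first part of the proof of Theorem~\ref{T.criterion}. By
Theorem~\ref{T.span}, $I^2=\sum_i(a_iI+Ib_i)$ for finitely many
$a_i,b_i\in I$.

A basis $E$ of $D$ identifies $R$ with $A^E$ as an $A$-bimodule. Working
one coordinate at a time, we get
$(I^2)^E\subseteq\sum_i(a_iR+Rb_i)\subseteq H$. Now
$R/(I^2)^E=(A/I^2)\otimes A'$, and the image of $H$ there contains
$(A/I^2)\otimes I'$. So $H$ contains the kernel of the continuous map
$R\to(A/I^2)\otimes(A'/I')$, and is open.
\end{proof}

\section{Counterexamples}\label{S.cegs}

We first show that Theorem~\ref{T.main}(i) describes the possible
separating ideals exactly.

\begin{example}\label{E.rad}
Let $k$ be infinite, $B$ a finite-dimensional algebra, and $T$ a
$B$-solvable ideal. Then there are a pro-finite-dimensional algebra $A$ of
weight at most $\card(k)$ and a surjective homomorphism $f:A\to B$ with
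$\Sep(f)=T$.
\end{example}

\begin{proof}
We use induction on the length of a chain~(\ref{d.chain}). If $T=\{0\}$,
take $A=B$. Otherwise let $N$ be the last nonzero term, put $B_0=B/N$, and
let $f_0:A_0\to B_0$ have separating ideal $T/N$. Identify $B$ with
$B_0\oplus N$ as a vector space. Since $N^2=\{0\}$, its multiplication has
the form
\[
(b,\nu)(b',\nu')\ =\ \bigl(bb',\ b\nu'+\nu b'+c(b,b')\bigr)
\]
for a bilinear map $c:B_0\times B_0\to N$.

Let $(\psi_i)_{i\in\Gamma}$ list the continuous {\em linear} maps
$A_0\to B_0$, each of them countably infinitely often. Then
$\card(\Gamma)\leq\card(k)$. Make $A=A_0\times N^\Gamma$ an algebra by
\begin{equation}\label{d.mult}
(a,\nu)(a',\nu')=\Bigl(aa',\ \bigl(\psi_i(a)\nu'_i+\nu_i\psi_i(a')
+c(\psi_i(a),\psi_i(a'))\bigr)_{i\in\Gamma}\Bigr).
\end{equation}
If $\Gamma_0\subseteq\Gamma$ is finite, and $I_0$ is an open ideal of $A_0$
annihilated by the $\psi_i$ with $i\in\Gamma_0$, then
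$I_0\times N^{\Gamma-\Gamma_0}$ is an ideal of $A$. These ideals form a
neighborhood basis of $0$, so $A$ is pro-finite-dimensional.

On any finite subset of $A_0$, the map $f_0$ agrees with $\psi_i$ for
infinitely many $i$. So the cofinite subsets of $\Gamma$ and the sets
$\{i\mid\psi_i(a)=f_0(a)\}$ $(a\in A_0)$ generate a proper filter. Choose a
linear functional $\ell$ on $k^\Gamma$ that takes the constant function $1$
to $1$, and annihilates every function that vanishes on a member of this
filter. It induces a map $\ell:N^\Gamma=N\otimes k^\Gamma\to N$, which
commutes with linear endomorphisms of $N$. Put
$f(a,\nu)=(f_0(a),\ell(\nu))$.

When we apply $\ell$ to the second component of~(\ref{d.mult}), we may
replace $\psi_i(a)$ and $\psi_i(a')$ by $f_0(a)$ and $f_0(a')$. It follows
that $f$ is a homomorphism. It is surjective, and it carries
$I_0\times N^{\Gamma-\Gamma_0}$ onto $f_0(I_0)\oplus N$. Hence
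$\Sep(f)=T$.
\end{proof}

In particular, the answer to \cite[Question~18]{cont} is negative,
whichever of its two hypotheses is dropped. Let $B$ have basis $x,x^2$,
with all products of three elements zero, so that $Z(B)=kx^2$. Applied to
the chain $B\supset kx^2\supset\{0\}$, the construction gives an algebra
$A$ in which all products of three elements are zero, and a homomorphism
onto $B$ that is discontinuous modulo $Z(B)$. This $A$ is associative.

For a topologically finitely generated example, let $F$ be the algebra of
formal infinite linear combinations of nonassociative monomials in one
letter. The algebra of \cite[Example~16]{cont} is a continuous image of
$F$, so there is a discontinuous linear functional $g$ on $F$ that vanishes
on $F^2$. Since a monomial factors in at most one way, the multiplication
$F\otimes F\to F$ is injective. So some linear functional $h$ satisfies
$h(ab)=g(a)g(b)$, and $a\mapsto g(a)x+h(a)x^2$ is the desired homomorphism.
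\vspace{.5em}

When $k$ is finite, a nonprincipal ultrafilter gives a discontinuous
homomorphism $k^{\mathbb N}\to k$. One might hope that finite generation
would restore Theorem~\ref{T.main}, or that at least
Corollary~\ref{C.images}(ii) would survive, as its analog for nilpotence
does. Neither is so.

\begin{example}\label{E.finite}
Let $k$ be finite, and let $\mathcal S$ be the class of finite $k$-algebras
$C$ with $\rad(C)=C$. Let $A$ be the inverse limit of the quotients in
$\mathcal S$ of the free nonassociative algebra on $e_1,\dots,e_r$. Thus
$A$ is topologically finitely generated and pro-solvable. Then every finite
$k$-algebra generated by $r$ elements is a homomorphic image of $A$.

For instance, taking $r=1$, we get the field $k$ as an image.
\end{example}

\begin{proof}
The class $\mathcal S$ is closed under subalgebras, quotients and finite
products. So every map from $\{e_1,\dots,e_r\}$ to a member of $\mathcal S$
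extends uniquely to a continuous homomorphism on $A$.

Let $B$ be a finite algebra generated by $g_1,\dots,g_r$, and let $E$ be a
finite-dimensional subspace of $A$ containing the $e_i$. Write
$\mu:E\otimes E\to A$ for multiplication, and put $\mathcal R=\mu^{-1}(E)$.
We shall find a linear map $f:E\to B$ such that $f(e_i)=g_i$ and
\begin{equation}\label{d.local}
\textstyle f\bigl(\sum_h a_hb_h\bigr)=\sum_h f(a_h)f(b_h)
\qquad\text{whenever }\ \sum_h a_h\otimes b_h\in\mathcal R.
\end{equation}
As $E$ is arbitrary, compactness of $B^A$ will then give a homomorphism
$A\to B$ taking each $e_i$ to $g_i$.

We begin by constructing analogs of Fox derivatives. Let $U$ be the tensor
algebra on $E\oplus E$, and write $L_a$ and $R_a$ for the two copies of
$a\in E$. We claim that for each $i$ there is a linear map $d_i:E\to U$
such that $d_i(e_j)=\delta_{ij}$ and
\begin{equation}\label{d.Fox}
\textstyle d_i\bigl(\sum_h a_hb_h\bigr)
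=\sum_h\bigl(L_{a_h}d_i(b_h)+R_{b_h}d_i(a_h)\bigr)
\qquad\bigl(\sum_h a_h\otimes b_h\in\mathcal R\bigr).
\end{equation}
In terms of the values of $d_i$ on a basis, these conditions form a system
$\mathbf{M}\mathbf{d}=\mathbf{b}$, where $\mathbf M$ is an $m\times n$
matrix over $U$, $\mathbf b\in U^m$, and all entries of $\mathbf M$ and
$\mathbf b$ have degree $\leq1$.

This system is solvable modulo every ideal $J$ of finite codimension in
$U$. To see this, take a continuous projection $\pi:A\to E$ and an open
ideal $I\subseteq\ker\pi$. The multiplication
\[
(a,\nu)(b,\nu')\ =\ \bigl(ab,\ L_{\pi(a)}\nu'+R_{\pi(b)}\nu\bigr)
\]
makes $A/I\oplus U/J$ a member of $\mathcal S$. Consider the continuous
homomorphism from $A$ to this algebra with $e_j\mapsto(e_j,\delta_{ij})$.
Its first component is the quotient map, so its second component,
restricted to $E$, is a solution.

Suppose that there were no solution over $U$. Then $\mathbf b$ would have
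nonzero image in the right module $Q=U^m/\mathbf MU^n$. A standard
truncation detects this in a finite quotient. Let $Q_1\subseteq Q$ be the
image of the vectors of degree $\leq1$, and choose a linear projection
$Q\to Q_1$. Let each element of $E\oplus E$ act on $Q_1$ by its action in
$Q$ followed by this projection. Then $Q_1$ becomes a finite right
$U$-module. The homomorphism $U^m\to Q_1$ that takes each basis vector to
its class agrees with the quotient map in degrees $\leq1$. So it
annihilates the columns of $\mathbf M$, but not $\mathbf b$. The system is
therefore unsolvable modulo the annihilator of $Q_1$. This contradiction
proves the claim.

For $j\geq0$, let $E_j$ be the space of $a\in E$ such that all $d_i(a)$
have degree $\leq j$, and let $E_{-1}=\bigcap_i\ker d_i$. Put
$\mathcal R_j=\mu^{-1}(E_j)$. An element of $\mathcal R$ can be written
$\sum a_h\otimes b_h$ with the $a_h$ linearly independent and the $b_h$
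linearly independent. The $L_{a_h}$ and $R_{b_h}$ are then part of a free
generating set of $U$, so no cancellation occurs among the terms on the
right of~(\ref{d.Fox}). Hence
\begin{equation}\label{d.filter}
\mathcal R_j\ \subseteq\ E_{j-1}\otimes E_{j-1}\qquad(j\geq0).
\end{equation}

On $E_0$ the $d_i$ take values in $k$, and we set
$f(a)=\sum_i d_i(a)\,g_i$. Then $f(e_i)=g_i$, and by~(\ref{d.filter})
and~(\ref{d.Fox}), both sides of~(\ref{d.local}) vanish on $\mathcal R_0$.

Now let $j\geq1$, and suppose that $f$ is defined on $E_{j-1}$ and
satisfies~(\ref{d.local}) on $\mathcal R_{j-1}$. By~(\ref{d.filter}), the
right-hand side of~(\ref{d.local}) defines a linear map
$\beta:\mathcal R_j\to B$. This agrees with $f\mu$ on
$\mathcal R_{j-1}=\mu^{-1}(E_{j-1})$. So
$a+\mu(\sigma)\mapsto f(a)+\beta(\sigma)$ is a well-defined linear map on
$E_{j-1}+\mu(\mathcal R_j)$. Any linear extension of it to $E_j$
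satisfies~(\ref{d.local}) on $\mathcal R_j$. Since $E_j=E$ for large $j$,
we are done.
\end{proof}

\section{Some questions}\label{S.qs}

The operators $\gamma(\tau)$ were defined by means of the
finite-dimensional quotients of $A$. A linearly compact algebra may have no
such quotients except $\{0\}$.

\begin{question}\label{Q.lincp}
Does Theorem~\ref{T.main} hold for all linearly compact algebras of
nonmeasurable weight?
\end{question}

For direct products, measurable cardinals that do not exceed $\card(k)$ are
harmless \cite{BN2}. Our use of sequences does not detect this.

\begin{question}\label{Q.meas}
In Theorem~\ref{T.main}, is it enough to assume that the weight of $A$ is
smaller than every measurable cardinal greater than $\card(k)$?
\end{question}

Finally, the elements $a_i$ that Corollary~\ref{C.pronil} provides in a
completed free algebra are infinite series, whereas separativity provides
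monomials.

\begin{question}\label{Q.var}
Is there a variety over an infinite field whose completed free algebras
$F_r$ all satisfy Corollary~\ref{C.pronil}\textup{(iii)}, but in which, for
some $r$, the $a_i$ cannot be taken to be monomials?
\end{question}

\end{document}
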